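\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\str}{\operatorname{str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\br}{\bm r}
\begin{document}

\title{Correlations of Many Eigenfunctions in Disordered Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Correlations between the intensities of any number $n$ of different eigenfunctions are calculated for the orthogonal, unitary and symplectic classes. For a diffusive sample of any shape we show that every order of the expansion in the inverse conductance $1/g$ is a differential operator acting on the random-matrix $n$-level function. The leading correction, of order $g^{-2}$, is found explicitly, and in the unitary class all odd orders vanish. This also gives the correlation between eigenfunctions of adjacent levels. For a wire we obtain the joint distribution of the intensities of $n$ nearly degenerate eigenfunctions exactly, at any $g$. For two eigenfunctions in the unitary class the correlation function is elementary and describes the whole crossover from metal to insulator.
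\end{abstract}

\maketitle

Fluctuations of eigenfunctions govern the tunneling widths of levels in quantum dots and the local density of states of disordered conductors. For a single eigenfunction they are well understood. The corrections to random matrix theory (RMT) are known for a metallic sample of any shape, and a wire has been solved at any length \cite{FM,Mirlin}. Less is known about different eigenfunctions. Blanter and Mirlin \cite{BM} found that the intensities of two eigenfunctions at distant points have a correlation of order $g^{-2}$, where $g$ is the dimensionless conductance. They calculated it in the unitary class, down to energy separations below the mean level spacing. Later work treated the scaling of this correlation near the Anderson transition \cite{CK} and its form in an infinite unitary wire \cite{SO,IOS}. For unitary band matrices of size comparable to the localization length, the existence of a joint limit law of levels and intensity profiles has recently been proved \cite{GR}.

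To our knowledge, the explicit long-range results that resolve individual levels are limited to {\em two} eigenfunctions, and to either the leading order in $1/g$ or an infinite system. Here we treat any number of eigenfunctions, for all three values $\beta=1,2,4$ of Dyson's index. We first determine the structure of the $1/g$ expansion to all orders and evaluate its leading term, Eqs.~(\ref{main}) and (\ref{neigh}). This part is an asymptotic expansion within the supersymmetric sigma model, as in Ref.~\cite{BM}. We then solve the problem at arbitrary $g$ for nearly degenerate levels of a wire, Eqs.~(\ref{law}) and (\ref{exact}). That solution does not use the sigma model, so the two calculations check each other.

Let $\psi_k$ and $\epsilon_k$ be the eigenfunctions and levels of a closed sample of volume $V$, and let $I_k(\br)=V|\psi_k(\br)|^2$, summed over spin components for $\beta=4$. Degenerate levels are counted once, both in sums and in the density of states $\nu$. The mean spacing is $\Delta=(\nu V)^{-1}$, and $g=2\pi D/(L^2\Delta)$, with $D$ the diffusion constant and $L$ the sample size. We study
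\begin{equation}\label{K}
K_n=\Delta^n\Big\langle\sum_{k_1,\dots,k_n}\prod_{a=1}^n I_{k_a}(\br_a)\,\delta(E_a-\epsilon_{k_a})\Big\rangle
\equiv R_n(s)\,\Big\langle\prod_{a=1}^n I_a(\br_a)\Big\rangle_s .
\end{equation}
The energies $s_a=\pi E_a/\Delta$ are all distinct, so the $n$ eigenfunctions are different. The points are separated by much more than the mean free path $l$. Averaging $K_n$ over all its points gives the level correlation function $R_n$, and $\langle\dots\rangle_s$ is the average conditioned on the presence of levels at the given energies. A bar will denote the volume average over all free coordinates.

Each local density of states in Eq.~(\ref{K}) is the difference of a retarded ($\sigma_a=1$) and an advanced ($\sigma_a=-1$) Green's function. The standard sigma-model representation \cite{Efetov,VWZ} therefore reads
\begin{gather}
K_n=\sum_{\sigma}\prod_a\Big(\frac{\sigma_a}{2\str P_a}\frac{\partial}{\partial j_a}\Big)
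\int D{\cal Q}\,\exp\Big\{-\frac{\pi\nu D}{4}\int d\br\,\str(\nabla{\cal Q})^2+\overline{\str A{\cal Q}}\Big\}\Big|_{j=0},\label{sigma}\\
A(\br)=A_0+V\sum_a j_aP_a\,\delta(\br-\br_a),\qquad A_0=-i\,{\rm diag}(s_a+i0\sigma_a).\nonumber
\end{gather}
The supermatrix ${\cal Q}(\br)$ has one block row (``flavor'') for each $a$ and lies on the orbit of ${\rm diag}(\sigma_a)$. Thus ${\cal Q}^2=1$ and $\str{\cal Q}=\str 1=0$. Its fermionic sector is quaternion, complex or real for $\beta=1,2,4$, so each entry has $4/\beta$ real components. We normalize $\str$ to equal the trace over this algebra in the fermionic sector. The matrix $P_a$ projects on the fermionic part of flavor $a$. All the matrices $A(\br)$ commute, $P_aP_b=0$ for $a\ne b$, and each $P_a$ enters $K_n$ exactly once.

For a constant field ${\cal Q}=Q$ we write $\langle Y\rangle_0=\int dQ\,Ye^{\str A_0Q}$. We use two standard properties of this integral, which represents the Gaussian ensembles in the limit of large matrices \cite{Efetov,VWZ}. First, inserted in Eq.~(\ref{sigma}), it gives the RMT correlation function $R^0_n$. Second, if $Y$ contains no block of $Q$ with flavor index $a$, the bosonic and fermionic determinants of that flavor cancel, and $\langle Y\rangle_0$ is independent of $\sigma_a$. Hence {\em a term that lacks a flavor drops out of $K_n$.}

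We separate the constant mode, following Kravtsov and Mirlin \cite{KM}, by writing
\begin{equation}\label{param}
{\cal Q}(\br)=Q\sqrt{1-W^2(\br)}+W(\br),\qquad \{Q,W\}=0,\qquad \overline W=0,
\end{equation}
and integrate over $W$ perturbatively at fixed $s_a$, with an invariant short-distance cutoff. Each component of $W$, normalized in the metric $\str W^2$, has the propagator $2\Pi$, where
\begin{equation}\label{Pi}
-\pi\nu D\nabla^2\Pi(\br,\br')=\delta(\br-\br')-V^{-1},\qquad \int d\br\,\Pi(\br,\br')=0 .
\end{equation}
Vertices come from the gradient term, from the Jacobian of Eq.~(\ref{param}), and from $\str A{\cal Q}$. All are even in $W$, except for $\str AW$.

A connected diagram with $N_A$ vertices of the last kind and $\ell$ loops is of order $g^{-m}$ with $m=\ell+N_A-1$, if each Jacobian vertex is counted as a loop. The ends of a tree diagram must be sources $P_a$, because $\overline W=0$. A term of order $g^{-m}$ therefore has degree at most $m$ in $A_0$. By Wick's theorem it is a sum of products of supertraces of words in $Q$, $A_0$ and $P_a$, with coefficients independent of the $\sigma_a$.

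The remaining integral over $Q$ need not be calculated. Let $T_\mu$ be the generators of the symmetry supergroup and $\delta_\mu Q=[T_\mu,Q]$. Let $\Omega(Q)$ be a matrix polynomial with components $\Omega^\mu$ along $T_\mu$. Invariance of the measure gives the Ward identity
\begin{equation}\label{ward}
\big\langle Y\str\Omega[Q,A_0]\big\rangle_0=-\sum_\mu\big\langle\delta_\mu(\Omega^\mu Y)\big\rangle_0 ,
\end{equation}
with grading signs understood. The imaginary parts of the energies are kept finite until the end and ensure convergence. By the completeness relation for the $T_\mu$, the right side again consists of supertraces of words. Thus $A_0$ can be commuted through $Q$ inside any supertrace, at the cost of terms of lower degree in $A_0$. Induction on this degree, with $Q^2=1$, $A_0P_a=-is_aP_a$ and $\str A_0^k=0$, reduces every term to polynomials in $s$ times products of
\begin{equation}\label{normal}
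\str A_0^kQ,\qquad \str P_aQ,\qquad \str P_a,\qquad \str(P_aQP_bQ\cdots P_cQ).
\end{equation}
We call the last expression, which contains at least two flavors, a cycle. Factors of the first kind are generated by differentiation,
\begin{equation}\label{diff}
(\str A_0^kQ)\,e^{\str A_0Q}=(-i)^{k-1}\sum_a s_a^k\frac{\partial}{\partial s_a}e^{\str A_0Q},
\end{equation}
and can be taken out of the integral. A term containing $\str P_a$ then lacks flavor $a$ and drops out.

{\em Terms containing a cycle drop out as well.} To see this, use Eq.~(\ref{ward}) with $\Omega=P_bQ\cdots P_cQP_a$ and with $Y$ equal to the product of the other factors. The left side is the required average multiplied by $i(s_a-s_b)\ne0$. On the right, only generators that mix flavors $a$ and $b$ appear. They act neither on $Y$ nor on the inner indices of $\Omega$, which carry other flavors. On an outer index of $\Omega$ they replace $a$ by $b$, or $b$ by $a$. Each resulting term lacks one of these two flavors.

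What survives is $\prod_a\str P_aQ$, which gives $R_n^0$, acted on by the operators (\ref{diff}). We conclude that, for any geometry,
\begin{equation}\label{allorders}
K_n=\sum_{m\ge0}\hat L_m R_n^0(s),\qquad \hat L_0=1,\quad \hat L_m\propto g^{-m},
\end{equation}
where $\hat L_m$ is a differential operator in $s$ of order at most $m$. Its coefficients depend on the points $\br_a$ and are polynomials in $s$ of degree at most $m$.

In the unitary class there is a further selection rule. For a given term let $N_s$ count the supertraces, $N_Q$ the matrices $Q$, and $N_A$ the factors $A_0$ and $P_a$. The symmetry $({\cal Q},A)\to(-{\cal Q},-A)$ makes $N_Q+N_A$ even. The number $N_s+N_A+m$ is even too, because each element of a diagram changes it by an even amount. A vertex from $\str A{\cal Q}$ adds one to both $N_s$ and $N_A$. A gradient vertex adds one to $N_s$ and lowers $m$ by one. A Jacobian vertex is a trace over the space of matrices $W$ and has two supertraces. A contraction raises $m$ by one and, for $\beta=2$, either joins two supertraces or splits one.

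For $\beta=2$ each use of Eq.~(\ref{ward}) changes the parities of $N_s$, $N_A$ and $N_Q$ together, so both statements survive the reduction. In the remaining terms each supertrace has exactly one $Q$, that is, $N_s=N_Q$. It follows that
\begin{equation}\label{even}
\hat L_m=0\qquad\text{for all odd } m\quad(\beta=2).
\end{equation}

We now calculate $\hat L_1$ and $\hat L_2$ for all $\beta$. Put $A_{\parallel},A_\perp=(A\pm QAQ)/2$. Equation (\ref{param}) gives
\begin{equation}
\str A{\cal Q}=\str AQ+\str A_\perp W+\tfrac12\str(W H_AW)+O(W^4),\qquad H_AW=-\tfrac12\{A_\parallel Q,W\},
\end{equation}
so $A_\perp$ and $H_A$ are the gradient and the covariant Hessian of the function $\str AQ$. Diagrams with $N_A=0$ or $1$ contain a factor $\str1$ or $\str Q$ and vanish. Through order $g^{-2}$ the exponent for the constant mode becomes
\begin{equation}\label{eff}
\str\overline AQ+\overline{\tilde\Pi(\br,\br')\str A_\perp A'_\perp}
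+\overline{\Pi^2(\br,\br')\Tr H_AH_{A'}}
+2\,\overline{\Pi(\br,\br')\Pi(\br',\br'')\,T(A,A',A'')} .
\end{equation}
Here $A,A',A''$ are taken at $\br,\br',\br''$, the symbol $\Tr$ is the supertrace over the space of $W$, and $T(A,A',A'')=\str(A_\perp H_{A'}A''_\perp)$. The kernel $\tilde\Pi$ is $\Pi$ with its one-loop self-energy correction. It has zero mean in each argument, so the second term contains only $\str P_{a\perp}P_{b\perp}=-\frac12\str(P_aQP_bQ)$. This is a cycle and can be omitted. In particular, $\hat L_1=0$.

For the third term, use a basis in which $Q={\rm diag}(1,-1)$, and let $A_\pm$ be the diagonal blocks of $A$. On the upper right block $B$ of $W$ the Hessian acts as $B\to-\frac12(A_+B-BA_-)$. The map $B\to A_+BA'_-$ has trace $(4/\beta)\str A_+\str A'_-$, while one-sided multiplications have zero trace. Since $\str A_\pm=\frac12(\str A\pm\str AQ)$,
\begin{equation}\label{HH}
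\Tr H_A=0,\qquad \Tr H_AH_{A'}=\frac1{2\beta}\big(\str AQ\,\str A'Q-\str A\,\str A'\big).
\end{equation}
The product $\str A\,\str A'$ contains $\str P_a$ and drops out.

For the fourth term, multiplying out with commuting arguments gives
\begin{equation}\label{T}
T(A,A',A'')=\tfrac18\str(AQA'QA''Q+A''QA'QAQ)-\tfrac14\str(AA'A''Q),
\end{equation}
which is totally symmetric. The outer arguments in Eq.~(\ref{eff}) must be sources. If the middle one is also a source, $T$ is a sum of cycles. This leaves $2\sum_{a\ne b}j_aj_bF(\br_a,\br_b)\,T(P_a,A_0,P_b)$, where
\begin{equation}\label{F}
F(\br,\br')=\frac1V\int d\br''\,\Pi(\br,\br'')\Pi(\br'',\br'),\qquad f=\overline{F(\br,\br)} .
\end{equation}

By the symmetry of $T$, the factor $T(P_a,A_0,P_b)$ is the derivative of the exponent $\str A_0Q$ along the vector field $H_{P_b}P_{a\perp}$. We can therefore integrate by parts. Derivatives of the other sources give $T(P_c,P_b,P_a)$, which is again a sum of cycles. The divergence of the vector field is
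\begin{equation}
{\rm div}(H_{P_b}P_{a\perp})=\Tr H_{P_a}H_{P_b}+{\rm Ric}(P_{a\perp},P_{b\perp}),
\end{equation}
where we used $\Tr H_{P_b}=0$. The Ricci tensor of the symmetric space is a multiple of the metric, so the last term is also a cycle. The net effect is to replace $T(P_a,A_0,P_b)$ by $-\Tr H_{P_a}H_{P_b}$.

Since $F$ has zero mean in each argument, the exponent (\ref{eff}) is equivalent to
\begin{equation}\label{C}
\str\overline AQ+\tfrac12\,\overline{C(\br,\br')\str AQ\,\str A'Q},\qquad
C(\br,\br')=\frac1\beta\big[\Pi^2(\br,\br')-2F(\br,\br')\big].
\end{equation}
The same exponent is obtained by multiplying $A(\br)$ by $1+\eta(\br)$ and averaging over a centered Gaussian field $\eta$ with covariance $C$. Here the average only denotes Wick's rule, since $C$ need not be positive definite. Hence, through order $g^{-2}$,
\begin{equation}\label{eta}
K_n=\Big\langle R_n^0\big((1+\overline\eta)s\big)\prod_{a=1}^n[1+\eta(\br_a)]\Big\rangle_\eta .
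\end{equation}
The sample behaves like a random matrix with a fluctuating smooth local density of states. For levels alone, an averaging of this type was proposed as a hypothesis by Bogomolny and Keating \cite{BK}. Equation (\ref{eta}) derives it at this order and includes the eigenfunctions.

Let ${\cal D}=\sum_as_a\partial/\partial s_a$, $\Pi_{ab}=\Pi(\br_a,\br_b)$ and $F_{ab}=F(\br_a,\br_b)$. We have $\langle\eta(\br_a)\overline\eta\rangle=F_{aa}/\beta$ and $\langle\overline\eta^2\rangle=f/\beta$. Averaging Eq.~(\ref{eta}) over the points gives
\begin{equation}\label{Rn}
R_n=R_n^0+\frac f{2\beta}({\cal D}+n)({\cal D}+n-1)R_n^0 ,
\end{equation}
which for $n=2$ is the result of Ref.~\cite{KM}. Dividing Eq.~(\ref{eta}) by $R_n$, we obtain the correlation of $n$ different eigenfunctions:
\begin{equation}\label{main}
\boxed{\;\Big\langle\prod_{a=1}^nI_a(\br_a)\Big\rangle_s=1+\frac1\beta\sum_{a<b}\big(\Pi_{ab}^2-2F_{ab}-f\big)
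+\frac1\beta\sum_a(F_{aa}-f)\;{\cal D}\ln R_n^0(s).\;}
\end{equation}
The error is $O(g^{-3})$ for $\beta=1,4$. By Eq.~(\ref{even}), it is only $O(g^{-4})$ for $\beta=2$. Setting $n=2$, $\beta=2$ and $R_2^0=1-s^{-2}\sin^2s$, with $s=s_1-s_2$, recovers the long-range formula of Ref.~\cite{BM}. In the notation used there, $f_1=\Pi_{12}^2$, $f_2=(F_{11}+F_{22})/2$, $f_3=f$ and $f_4=F_{12}$. The frequency dependence found in that work is thus the logarithmic derivative of the RMT correlation function.

In an experiment, levels are often selected by their order in the spectrum. The function $K_2$ does not determine such averages, because it does not count the levels lying between the chosen ones. Fixing these counts requires the usual inclusion--exclusion series \cite{Mehta}. Its terms are the functions $K_{n+k}$, with the $k$ extra points averaged and the extra energies integrated over the intervals concerned.

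In Eq.~(\ref{eta}) each extra level brings a factor $1+\overline\eta$, which is absorbed by rescaling its energy. The series therefore sums to Eq.~(\ref{eta}) with $R_n^0$ replaced by the RMT joint density of levels with the prescribed relative numbers. Integrating this density over the $n-1$ energy differences gives $(1+\overline\eta)^{1-n}$. Hence, for any fixed distinct integers $q_a$, and with the same accuracy as in Eq.~(\ref{main}),
\begin{equation}\label{neigh}
\boxed{\;\Big\langle\prod_{a=1}^nI_{k+q_a}(\br_a)\Big\rangle=1+\frac1\beta\sum_{a<b}\big(\Pi_{ab}^2-2F_{ab}-F_{aa}-F_{bb}+f\big),\;}
\end{equation}
where the average includes the reference level $k$. The result does not depend on the $q_a$. Each term of the sum vanishes when integrated over either of its points, as the normalization of the eigenfunctions requires.

We now turn to a wire, where $g$ can be left arbitrary. We use the isotropic model with $N\ge n$ channels \cite{Beenakker} in its Dirac form, taking the length and the velocity as units:
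\begin{equation}\label{dirac}
J\partial_x\psi+U(x)\psi=E\psi,\qquad J=\begin{pmatrix}0&-1_N\\ 1_N&0\end{pmatrix},\qquad 0\le x\le1 .
\end{equation}
Now $\psi$ has real, complex or quaternion components for $\beta=1,2,4$. The potential is a Hermitian white noise with weight $\exp(-t^{-1}\int dx\,\tr U^2)$, taken in the Stratonovich sense. At each end, $\psi$ must lie in an $N$-dimensional subspace on which the current form $\psi^\dagger J\chi$ vanishes. The two subspaces are uniformly distributed and independent of each other and of $U$. In other words, the reflection matrices of the ends belong to the circular ensemble.

This ensemble is symmetric under $x\to1-x$. It is also stationary in energy, since a shift of $E$ is removed by the rotation $e^{EJx}$. For $N\gg1$ the backscattering length is $l=4/(\beta Nt)$. With $D=l/2$ and $\Delta=\pi/N$ this gives
\begin{equation}\label{tg}
t=4/(\beta g).
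\end{equation}
Thus $t$ measures the length in units of the localization length. We seek the distribution of the matrix $m_{ab}(x)=\psi_a^\dagger(x)\psi_b(x)$ for $n$ levels lying in a window $|E|<\varepsilon$, in the limit $\varepsilon\to0$ at fixed $N$ and $t$. Its diagonal elements are the intensities $I_a(x)$, summed over channels.

Let the $2N\times N$ matrix $\Psi_E(x)$ consist of solutions that obey the left boundary condition, with $\Psi_E(0)$ independent of $E$. Write $G=\Psi_0^\dagger\Psi_0$ and $\Psi_0=eG^{1/2}$. Current conservation makes the columns of $e$ and $Je$ an orthonormal basis. For $dw=U\,dx$ one has
\[
\langle dw^2\rangle=\tfrac t2(\beta N+1-\tfrac\beta2)\,dx,\qquad
\langle dw\,J\,dw\rangle=-\tfrac t2(1-\tfrac\beta2)J\,dx .
\]
The It\^o form of Eq.~(\ref{dirac}) is therefore $d\Psi_0=[J\,dw+\frac t4(1-\frac\beta2)dx]\Psi_0$, and
\begin{equation}\label{dG}
dG=G^{1/2}dX\,G^{1/2}+t\,p_NG\,dx,\qquad p_N=1+\tfrac\beta2(N-1).
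\end{equation}
Here $dX=-[(Je)^\dagger dw\,e+{\rm h.c.}]$ is a Hermitian white noise with weight $\exp[-\tr dX^2/(2t\,dx)]$, so that $\langle dX^2\rangle=tp_N\,dx$.

We need $G$ in a basis of solutions that is orthonormal at the {\em right} end. Let $S(x)$ be the ordered product of factors $\exp[\frac12(dX+\mu\,dx)]$, with new factors on the left. Then $S^\dagger S$ obeys Eq.~(\ref{dG}) with drift coefficient $\mu+tp_N/2$, so $G$ corresponds to $\mu=tp_N/2$. The change of basis replaces $S(1-x)$ by $S(1-x)S^{-1}(1)$. This is the same type of product, built from the inverse factors. It has $\mu=-tp_N/2$, and the drift cancels.

The covariance of $\tr(Y\,dG)$ and $\tr(Y'dG)$ is $t\,{\rm Re}\tr(YGY'G)\,dx$ for Hermitian $Y,Y'$, so the equation closes on any diagonal block. As a function of the distance from the right end, an $n\times n$ block $M$ therefore obeys the It\^o equation
\begin{equation}\label{dM}
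dM=M^{1/2}dX\,M^{1/2},\qquad M(0)=1,
\end{equation}
with an $n\times n$ noise of the same weight. For $\beta=1,2$ this matrix Brownian motion was obtained by Grabsch and Texier \cite{GT} in the study of the time-delay matrix of an open wire.

It remains to impose the right boundary condition. In the new basis write $\Psi_E(1)=e\,a_E+Je\,b_E$, with $e=\Psi_0(1)$ and $a_E=1+O(E)$. The identity $\partial_x(\Psi_0^\dagger J\Psi_E)=E\,\Psi_0^\dagger\Psi_E$ gives $b_E=-E\overline G+O(E^2)$. The boundary subspace is spanned by $e\cos\Theta-Je\sin\Theta$, where $e^{2i\Theta}$ belongs to the circular ensemble and is independent of $U$. The quantization condition is
\begin{equation}\label{quant}
\big[\tan\Theta-E\overline G+O(E^2)\big]c=0 .
\end{equation}

To have $n$ levels in the window, $\Theta$ must have $n$ eigenvalues of order $\varepsilon$. The presence of more such eigenvalues has a probability of higher order. Their eigenspace is uniformly distributed, so $G$ restricted to it is the process (\ref{dM}). Their density is proportional to $\prod_{a<b}|\theta_a-\theta_b|^\beta$ to leading order. This means that the corresponding $n\times n$ block $\theta$ of $\Theta$ has a flat distribution near zero.

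Equation (\ref{quant}) thus reduces to $\theta c=E\overline Mc$. The levels are the eigenvalues of $h=\overline M^{-1/2}\theta\,\overline M^{-1/2}$, and the normalized coefficient vectors are the columns of $\overline M^{-1/2}u$, where $u$ diagonalizes $h$. In a basis where $\overline M$ is diagonal one reads off the Jacobian,
\[
d\theta=(\det\overline M)^p\,dh\;\propto\;(\det\overline M)^p\prod_{a<b}|E_a-E_b|^\beta\,d^nE\,du,\qquad p=1+\tfrac\beta2(n-1),
\]
where $\det$ is the product of the $n$ eigenvalues and $du$ is the Haar measure. The constants in the error terms are bounded by powers of the largest norm of the transfer matrix within the wire. All moments of this norm are finite, so the limit $\varepsilon\to0$ can be taken under the disorder average.

Using the reflection symmetry to measure $x$ from the left again, we find for any bounded continuous functional $\Phi$ that is insensitive to the phases of the eigenfunctions
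\begin{equation}\label{law}
\boxed{\;\langle\Phi[m]\rangle=\frac1Z\Big\langle(\det\overline M)^p\,
\Phi\big[u^\dagger\overline M^{-1/2}M(x)\,\overline M^{-1/2}u\big]\Big\rangle_{M,u},\qquad
Z=\big\langle(\det\overline M)^p\big\rangle_M .\;}
\end{equation}
The same bounds extend this to all moments of $m$. Equation (\ref{law}) is the full joint distribution of the $n$ intensity profiles and their overlaps. It holds for every $t$ and $\beta$ and is independent of $N$. The constant $Z$ is the ratio of the probability of the cluster of levels to its value in the circular ensemble. For $n=1$ we recover the known statistics of a single envelope \cite{Mirlin}. A related connection between one eigenfunction and delay times was found in Ref.~\cite{OF}.

For $n=2$ and $\beta=2$ the correlation function can be evaluated in closed form. Expand $M=M^0+\bm M\bm\tau$ in Pauli matrices and introduce the Minkowski product $M\cdot M'=M^0M'^0-\bm M\bm M'$, with metric $\gamma^{\mu\nu}$. Then $\det M=M\cdot M$. Abbreviate $M(x)$ as $M_x$. The average over $u$ turns $m_{11}(x)m_{22}(y)$ into $\frac23m_x^0m_y^0+\frac13m_x\cdot m_y$. Moreover, $m_x^0=M_x\cdot\overline M/\det\overline M$ and $m_x\cdot m_y=M_x\cdot M_y/\det\overline M$. The weight $(\det\overline M)^2$ cancels the denominators:
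\begin{equation}\label{poly}
Z\langle I_1(x)I_2(y)\rangle=\Big\langle\tfrac23(M_x\cdot\overline M)(M_y\cdot\overline M)+\tfrac13(M_x\cdot M_y)(\overline M\cdot\overline M)\Big\rangle .
\end{equation}
The right side is the mean of the three pairings of $M_x,M_y,M_z,M_{z'}$, integrated over $z$ and $z'$.

Equation (\ref{dM}) now reads $\langle dM^\mu dM^\nu\rangle=t(M^\mu M^\nu-\frac12\gamma^{\mu\nu}M\cdot M)\,dx$. By It\^o's formula, $M$, $(M\cdot M)M$ and $(M\cdot M)^2$ are conserved on average. The scalar $M\cdot M$ decays as $e^{-tx}$, and the traceless part of $M^\mu M^\nu$ grows as $e^{tx}$. Take four points $x_1<x_2<x_3<x_4$, put $\delta=x_3-x_2$, and average successively, starting from $x_4$. This gives
\begin{equation}
\langle(M_{x_1}\cdot M_{x_2})(M_{x_3}\cdot M_{x_4})\rangle=e^{-t\delta},
\end{equation}
while each of the other two pairings equals $\frac34e^{t\delta}+\frac14e^{-t\delta}$. The mean of the three is $\cosh t\delta$.

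For $x\le y$, let $\xi_1=x$, $\xi_2=y-x$ and $\xi_3=1-y$ be the lengths of the three parts of the wire. If $z$ and $z'$ both lie in part $i$, their integral is $2(\cosh t\xi_i-1)/t^2$. If they lie in the two outer parts, it is $2\xi_1\xi_3\cosh t\xi_2$. If exactly one lies in the middle part, it is $2(\xi_1+\xi_3)t^{-1}\sinh t\xi_2$. For $Z$ all four points are integrated. Then $\delta$ has the density $4(1-\delta)^3$, so $Z=24t^{-4}(\cosh t-1-t^2/2)$. Altogether,
\begin{equation}\label{exact}
\boxed{\;\langle I_1(x)I_2(y)\rangle=\frac{t^2}{12}\,
\frac{\sum_{i=1}^3(\cosh t\xi_i-1)+t^2\xi_1\xi_3\cosh t\xi_2+t(\xi_1+\xi_3)\sinh t\xi_2}{\cosh t-1-t^2/2}.\;}
\end{equation}

We can now compare the two calculations. Expression (\ref{exact}) is even in $t=2/g$, as Eq.~(\ref{even}) requires. In the metallic limit it gives
\begin{equation}\label{small}
\langle I_1I_2\rangle=1+t^2\Big[\frac1{20}+\frac{\xi_1^2\xi_3^2}2
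-\sum_{i=1,3}\Big(\frac{\xi_i^2}2-\frac{2\xi_i^3}3+\frac{\xi_i^4}6\Big)\Big]+O(t^4).
\end{equation}
For a wire, Eqs.~(\ref{Pi}) and (\ref{F}) yield $f=2/(45g^2)$ and
\begin{equation}\label{wirePi}
\Pi=\frac2g\Big(\frac{\xi_1^2+\xi_3^2}2-\frac16\Big),\qquad
F=\frac4{g^2}\Big(\frac{\xi_1^2+\xi_3^2}{12}-\frac{\xi_1^4+\xi_3^4}{24}-\frac{\xi_1^2\xi_3^2}4-\frac7{360}\Big).
\end{equation}
Inserting these in Eq.~(\ref{main}), with ${\cal D}\ln R_2^0\to2$, reproduces Eq.~(\ref{small}) for all $x$ and $y$.

The dependence on $\beta$ and $n$ can be tested with $Z$. The matrix $Y(x)=\int_0^xM\,dx'+(1-x)M(x)$ runs from $1$ to $\overline M$ and obeys $dY=(1-x)dM$. With $\rho=Y^{-1/2}MY^{-1/2}$, It\^o's formula gives
\begin{equation}
\frac d{dx}\langle(\det Y)^p\rangle=\frac{\beta pt}4(1-x)^2\big\langle(\det Y)^p\,[\,n\tr\rho^2-(\tr\rho)^2]\big\rangle .
\end{equation}
To lowest order $\rho=1+\int_0^xx'dX(x')$, and the square bracket has the mean $t\,n(np-1)x^3/3$. Hence $Z=1+\beta t^2np(np-1)/720+\dots$. This agrees with Eq.~(\ref{Rn}) for every $n$ and $\beta$, because $f=\beta^2t^2/360$ and ${\cal D}+n\to np$ at small energy differences.

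In the insulator, $t\gg1$, Eq.~(\ref{exact}) becomes
\begin{equation}\label{large}
\langle I_1I_2\rangle\simeq\frac{t^2}{12}\Big[(1+t\xi_1)(1+t\xi_3)\,e^{-t(\xi_1+\xi_3)}+e^{-ty}+e^{-t(1-x)}\Big].
\end{equation}
Both eigenfunctions are then concentrated within a few localization lengths of the ends. The first term places the two points at opposite ends and has total weight $2/3$. The other two place them at the same end and have total weight $1/3$. These are the weights for two states at opposite ends mixed by a random unitary rotation, as in Mott's picture of hybridized pairs \cite{Mott}. Equation (\ref{exact}) shows how such a pair develops from the weak correlation in the metal.

We close with the range of these results and their experimental meaning. Equations (\ref{allorders}), (\ref{main}) and (\ref{neigh}) apply to energy differences well below the Thouless energy and to distances larger than $l$. At shorter distances the correlations of order $1/g$ found in Ref.~\cite{BM} must be added. Equations (\ref{law}) and (\ref{exact}) hold at any conductance, but only in the limit of vanishing energy differences. We have not solved the case where both $g$ and the energy differences are arbitrary.

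In Coulomb blockade experiments on successive resonances \cite{Folk}, Eq.~(\ref{neigh}) gives, for noninteracting electrons, the correlation between the width of one level for decay into the left lead and that of the next level for decay into the right lead. For contacts at the ends of a metallic wire, Eq.~(\ref{wirePi}) shows that the relative covariance is $2/(15\beta g^2)$. To this order, adjacent levels are correlated no more strongly than second or third neighbors.

\end{document}
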